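# Permanent repulsion and an unbounded sign-change thickness of the critical Casimir force in a confined non-polar fluid with competing surface and substrate potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a near-critical lattice gas between two slabs at separation $L$. The coatings of both slabs adsorb the liquid, while their interiors exert dispersion potentials of strengths $s_1$ and $s_2$. Valchev and Dantchev found that the critical Casimir force can be repulsive in thin films. They predicted that the universal $(+,+)$ attraction returns for $L\gg L_{\rm crit}$, where $L_{\rm crit}$ is finite for all couplings. We derive the large-$L$ limit of their mean-field model, keeping all long-ranged interactions, and show that this prediction has a sharp limit of validity. There is a unique coupling $s^*<0$ at which a coated wall is neutral. For $s_2\le s^*<s_1$ the force at the critical point is repulsive for *all* large $L$. As $s_2$ decreases to $s^*$, the thickness at which the force changes sign diverges as $(s_2-s^*)^{-1}$, and we determine its amplitude. We also give the sign of the force throughout the finite-size critical region. For the three-dimensional lattice gas with van der Waals interactions we prove, without the mean-field approximation, that the universal attraction never returns once the couplings pass explicit bounds.

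## I. Introduction

Walls immersed in a fluid near its critical point constrain the order parameter and therefore experience a long-ranged force [1]. This critical Casimir force has been measured directly [2] and has been used to counteract dispersion attraction [3]. Its scaling function is fixed by the bulk and surface universality classes. Two walls preferring the same phase, the $(+,+)$ case, attract. A $+$ wall repels both a $-$ wall and a neutral, or ordinary, wall [4]. Exact results are reviewed in Ref. [5].

Real fluids also have dispersion interactions, whose interplay with the critical force was analyzed for identical walls in Ref. [6]. Valchev and Dantchev [7] considered $(+,+)$ coatings on slabs whose long-ranged potentials may prefer the gas. Their numerical mean-field results show repulsion in thin films. From the irrelevance of the potential tails they concluded that the $(+,+)$ attraction is restored well above a thickness $L_{\rm crit}$. The same picture underlies their later work on curved bodies [8].

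Two other lines of work are close to ours. For *short-ranged* walls, a weak surface field produces an ordinary-to-normal crossover during which the force can change sign. This is known exactly in two dimensions [9], in continuum mean-field theory [10], and from simulations [11]. There the neutral point is fixed by symmetry. Neutral walls without that symmetry occur in studies of critical adsorption [12] and of wetting diagrams with long-ranged forces [13,14]. To our knowledge, none of these works determines the large-$L$ force in the model of Ref. [7].

Here we determine that force. The far tail of an irrelevant potential is indeed negligible, but its near part helps to select the surface universality class. We prove that a sharp threshold results, and we replace $L_{\rm crit}$ by an asymptotically exact sign-change thickness. The continuum problem obtained in the limit and its fixed-point amplitudes are known [4,10]. What is new is its derivation from the nonlocal lattice model, the consequences for the criterion of Ref. [7], and a bound valid beyond mean-field theory.

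Section II recalls the prediction to be improved, and Sec. III defines the model. Section IV states its scaling limit, from which Sec. V obtains the sign of the force. Section VI treats the three-dimensional lattice gas. Experimental aspects and a summary follow in Secs. VII and VIII. The statements of Sec. IV are proved in the Appendix.

## II. The thermodynamic Casimir force between coated slabs with dispersion interactions

Let the pair interactions decay as $r^{-d-\sigma}$, with lengths measured in lattice spacings. Following Ref. [7], we split the force per unit area and per $k_BT$ as

$$f_{\rm tot}=f_{\rm reg}+f_{\rm Cas},\qquad f_{\rm Cas}=L^{-d}X_{\rm crit}+f_H .\tag{2.1}$$

Positive forces are repulsive. The regular Hamaker term $f_{\rm reg}$ is a positive multiple of $-s_1s_2L^{-\sigma}$. The singular one is

$$f_H=\left[(T_c/T)(s_1+s_2)\phi_b-\kappa\phi_b^2\right]L^{-\sigma},\tag{2.2}$$

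where $\phi_b$ is the bulk order parameter and $\kappa$ is defined below. Our $s_i$ are the couplings called $s_{i,c}$ in Ref. [7].

The criterion of Ref. [7] states that $X_{\rm crit}$ approaches the negative $(+,+)$ scaling function when

$$L\gg L_{\rm crit}=\xi_{0,\mu}\left[2^\sigma(|s_1|+|s_2|)\right]^{\nu/\beta}.\tag{2.3}$$

Here $\xi_{0,\mu}$ is a correlation-length amplitude, and $\nu,\beta$ are critical exponents. Everywhere else $\beta=1/k_BT$.

## III. The model

Spins $S_{\mathbf r}=\pm1$ describe the occupation of the sites $\mathbf r=(\mathbf r_\parallel,z)$ of a hypercubic lattice, with $1\le z\le L-1$. The coatings fix $S=+1$ at $z=0$ and $z=L$. The pair interaction is

$$J(\mathbf r)=J_{\rm sr}\ \ (|\mathbf r|\le1),\qquad J(\mathbf r)=\frac{\lambda J_{\rm sr}}{1+|\mathbf r|^{d+\sigma}}\ \ (|\mathbf r|>1),\tag{3.1}$$

with $J_{\rm sr}>0$ and $\lambda\ge0$. Define

$$j(n)=\beta\sum_{\mathbf r_\parallel}J(\mathbf r_\parallel,n),\qquad \bar j(z)=\sum_{n\ge z}j(n),\qquad w(z)=(z+1)^{-\sigma}.$$

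Then $j(n)=O(|n|^{-\sigma-1})$, and $\kappa=\lim_{z\to\infty}z^\sigma\bar j(z)$. The coating and the interior of wall $i$ together produce the field $a_i=j+(T_c/T)s_iw$. With $H=\beta(\mu-\mu_c)/2$, the partition function is

$$Z_L=\sum_S\exp\Big\{\frac\beta2\sum_{\mathbf r,\mathbf r'}J(\mathbf r-\mathbf r')S_{\mathbf r}S_{\mathbf r'}+\sum_{\mathbf r}[H+a_1(z)+a_2(L-z)]S_{\mathbf r}\Big\}.\tag{3.2}$$

We use a laterally periodic box of area $\mathcal A$ with periodized couplings, and set

$$f_{\rm Cas}=\Pi(L)-\Pi_b(H),\qquad \Pi(L)=\lim_{\mathcal A\to\infty}\mathcal A^{-1}\ln(Z_{L+1}/Z_L).\tag{3.3}$$

Here $\Pi_b$ is the bulk value of $\ln Z$ per site. Reference [7] uses a centered difference and includes the energy of the frozen layers, which adds $O(L^{-\sigma-1})$ to the force. Neither convention affects the limits below.

As in Ref. [7], mean-field theory is applied with $d=\sigma=4$ and $\beta_c^{-1}=\sum_{\mathbf r}J(\mathbf r)$. Let $p(n)$ be $j(n)$ at $T_c$. The proofs use only the properties

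$$p(n)=p(-n)\ge0,\qquad \sum_np(n)=1,\qquad p(1)>0,\qquad p(n)=O(|n|^{-5}).\tag{3.4}$$

Write $P$ for convolution with $p$, and $D=\sum_{n\ge1}n^2p(n)$. Put $t=T/T_c-1$, $h=\beta_c(\mu-\mu_c)/2$, $b_s=p+sw$ and $B(z)=b_{s_1}(z)+b_{s_2}(L-z)$.

The coatings are already included in $B$, so profiles are extended by zero outside $1\le z\le L-1$. In units of $k_BT_c$, the grand potential per unit area is the minimum $\omega(L)$ of

$$\mathcal F_L[\phi]=\frac12\sum_{n\ge1}p(n)\sum_{z\in\mathbb Z}[\phi(z+n)-\phi(z)]^2+\sum_{z=1}^{L-1}[\mathcal U(\phi(z))-B(z)\phi(z)],\tag{3.5}$$

where

$$\mathcal U(\phi)=(1+t)\int_0^\phi\operatorname{artanh}v\,dv-\tfrac12\phi^2-h\phi .$$

Thus $(1+t)f_{\rm Cas}=\omega(L)-\omega(L+1)+\min\mathcal U$. With $N(\phi)=\operatorname{artanh}\phi-\phi$, every minimizer satisfies

$$(1-P)\phi+(1+t)N(\phi)+t\phi=h+B\qquad(1\le z\le L-1).\tag{3.6}$$

## IV. Finite-size behavior of the mean-field model in a film geometry

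The following two statements hold for every $\lambda\ge0$.

*i) The neutral coupling.* There is exactly one $s^*$ for which the critical half-space problem

$$(1-P)\phi^*+N(\phi^*)=b_{s^*}\ \ (z\ge1),\qquad \phi^*=0\ \ (z\le0)\tag{4.1}$$

has a solution $\phi^*(z)=O(z^{-2})$. This solution is unique, and

$$-\sup_{z\ge1}\frac{p(z)}{w(z)}\le s^*<0.\tag{4.2}$$

The linearized problem

$$[1-P+N'(\phi^*)]\psi=w\ \ (z\ge1),\qquad \psi=0\ \ (z\le0)\tag{4.3}$$

has a unique bounded solution. The limit $c=\lim_{z\to\infty}\psi(z)$ exists and is positive.

*ii) The scaling limit.* Let $L\to\infty$ with $s_1,s_2$ bounded, but possibly dependent on $L$, and suppose that

$$\frac{tL^2}{D}\to x_t\in\mathbb R,\qquad \frac{hL^3}{\sqrt{3D^3}}\to x_h\in\mathbb R,\qquad \frac{c(s_i-s^*)L}{\sqrt{3D}}\to y_i\in[-\infty,\infty].\tag{4.4}$$

Define

$$U(u)=\tfrac12x_tu^2+\tfrac14u^4-x_hu,\qquad W=U-\min U.$$

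Along subsequences, the rescaled minimizers $L\phi(\lfloor L\zeta\rfloor)/\sqrt{3D}$ converge on $0<\zeta<1$ to solutions of

$$u''=W'(u),\qquad u(0^+)=y_1,\qquad u(1^-)=y_2.\tag{4.5}$$

Each solution has the first integral

$$X[u]=\tfrac12u'^2-W(u).\tag{4.6}$$

If $u$ and $\hat u$ are the limits at widths $L$ and $L+1$, then along that subsequence

$$X[u]\le\liminf\frac{L^4f_{\rm Cas}}{3D^2}\le\limsup\frac{L^4f_{\rm Cas}}{3D^2}\le X[\hat u].\tag{4.7}$$

For $x_t>-\pi^2$ the solution of Eq. (4.5) is unique, and therefore

$$L^4f_{\rm Cas}\to3D^2X[u].\tag{4.8}$$

In this regime $\phi_b=O(1/L)$, so $X_{\rm crit}$ and $L^4f_{\rm Cas}$ have the same limits. The microscopic interactions enter only through $D$, $s^*$ and $c$.

## V. Results for the behavior of the force for $d=\sigma=4$

The sign of $X$ follows from a single quadrature,

$$\tau=\left|\int_{y_1}^{y_2}\frac{du}{\sqrt{2W(u)}}\right|\in[0,\infty].\tag{5.1}$$

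Unless $y_1=y_2$ is a zero of $W$, *every* solution of Eq. (4.5) satisfies

$$\operatorname{sign}X=\operatorname{sign}(\tau-1).\tag{5.2}$$

There are three cases to check.

- If $X>0$, then $u'$ never vanishes, and $1=\big|\int_{y_1}^{y_2}du/\sqrt{2(X+W)}\big|<\tau$.
- If $X<0$, then $|u'|<\sqrt{2W}$, and $\tau\le\int_0^1|u'|(2W)^{-1/2}d\zeta<1$.
- If $X=0$, then either $u$ is constant at a zero of $W$, or it is strictly monotone and $\tau=1$.

By Eq. (4.7), this rule gives the sign of the lattice force at large $L$ whenever $\tau\ne1$. It also applies in the capillary-condensation region, where several profiles compete. A related criterion for short-ranged walls was proposed in Ref. [10].

We first fix $s_1,s_2$ and work at the bulk critical point. Each $y_i$ is then $+\infty$, $0$ or $-\infty$, according to the sign of $s_i-s^*$. Let

$$\mathbf K=\int_0^\infty\frac{dv}{\sqrt{1+v^4}}=\sqrt2\int_1^\infty\frac{dv}{\sqrt{v^4-1}}\simeq1.854 .$$

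Integrating Eq. (4.6) across the film yields Krech's amplitudes [4], now assigned to the microscopic couplings:

| Couplings | $\lim L^4f_{\rm Cas}/(3D^2\mathbf K^4)$ |
|---|---|
| on the same side of $s^*$ | $-4$ |
| both equal to $s^*$ | $0$ |
| exactly one equal to $s^*$ | $+1$ |
| on opposite sides of $s^*$ | $+16$ |

For $s_2<s^*<s_1$ the limiting force thus has the opposite sign to that predicted by Eq. (2.3), and four times the magnitude.

Near the threshold the relevant lengths are

$$\ell_i=\frac{\sqrt{6D}}{c\,(s_i-s^*)},\qquad y_i=\lim\frac{\sqrt2L}{\ell_i}.\tag{5.3}$$

At criticality, if $y_1,y_2$ have the same sign, then $\tau=\sqrt2\,|y_1^{-1}-y_2^{-1}|$. The force therefore passes from repulsion to attraction at

$$L_\times\simeq|\ell_1-\ell_2|.\tag{5.4}$$

More precisely, fix $s_1>s^*$ and $0<\varepsilon<1$, and restrict $s_2$ to a bounded interval. Then there is an $L_0$, independent of $s_2$, such that for $L\ge L_0$

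$$\begin{aligned}f_{\rm Cas}>0&\quad\text{if } s_2\le s^*,\ \text{ or } s_2>s^*\text{ and }L\le(1-\varepsilon)\ell_2,\\ f_{\rm Cas}<0&\quad\text{if } s_2>s^*\text{ and }L\ge(1+\varepsilon)\ell_2 .\end{aligned}\tag{5.5}$$

Indeed, a sequence of counterexamples with $L\to\infty$ would have a subsequence satisfying Eq. (4.4), contrary to Eqs. (4.7) and (5.2). Hence $L_\times$ diverges as $s_2\downarrow s^*$, whereas $L_{\rm crit}$ stays bounded.

For $\mu=\mu_c$, $y_1=+\infty$ and $\ell_2>0$, Eq. (5.1) also gives the temperature dependence:

$$L_\times\simeq\begin{cases}\xi\operatorname{arsinh}(\ell_2/\xi),&t>0,\quad \xi=\sqrt{D/t},\\ 2\xi\operatorname{artanh}[\ell_2/(2\xi)],&t<0,\quad \xi=\sqrt{D/(2|t|)},\quad \ell_2<2\xi.\end{cases}\tag{5.6}$$

For $t<0$ and $\ell_2\ge2\xi$ one has $\tau=\infty$, and the limiting force is repulsive.

Finally we locate the threshold for $\lambda=0$, where $p(1)=D=1/9$. Summing Eq. (4.1) twice from infinity gives

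$$\phi^*(z)+\delta_{z,0}=9\sum_{z'>z}(z'-z)\left[|s^*|w(z')+N(\phi^*(z'))\right],\qquad z\ge0.\tag{5.7}$$

Since $N(\phi^*)=O(z^{-6})$, the profile is positive at large $z$. By backward induction it is positive for all $z\ge1$. Setting $z=0$ and using $9\sum_{z\ge1}zw(z)=1.0776\ldots$, we find $|s^*|<0.93$.

Suppose now that $|s^*|\le0.75$. The second difference of $(z+1)^{-2}$ is at least $6w(z)$, so

$$9\sum_{z'>z}(z'-z)w(z')\le\tfrac32(z+1)^{-2}.$$

For $z'\ge2$, the bound $\phi^*(z')\le\frac54(z'+1)^{-2}$ implies $N(\phi^*(z'))\le0.074\,w(z')$. Since $\frac32\times0.824<\frac54$, this bound propagates from large $z$ down to $z=1$. Equation (5.7) at $z=0$ then gives $1\le9N(5/16)+0.824\times1.078<0.991$, a contradiction. Therefore

$$-0.93<s^*<-0.75\qquad(\lambda=0).\tag{5.8}$$

For this fluid the substrate couplings $s_1=1$, $s_2=-1$ already produce permanent repulsion. Reference [7] studied these couplings at $\lambda=1$ and $2$, for which we have not evaluated $s^*$.

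## VI. Results for the force in the $d=3$ lattice gas beyond mean-field theory

We return to the partition function (3.2), with $T_c$ now the true critical temperature. Assume that

$$\frac{T_c}{T}s_1\ge\sup_{z\ge1}\frac{j(z+1)}{w(z)-w(z+1)},\qquad \frac{T_c}{T}s_2\le-\sup_{z\ge1}\frac{2j(z)}{w(z)-w(z+1)}.\tag{6.1}$$

Both suprema are finite, and the conditions do not depend on $T$. For $\lambda=0$ and $d=\sigma=3$ they read $s_1\ge0$ and $s_2\le-\frac{432}{19}\beta_cJ_{\rm sr}\simeq-5.04$.

Fix $L\ge2$ and put $H_L=H+a_1(L)+a_2(L)$. A hat on $\Pi$ indicates that couplings between layers at distance $L$ or more are deleted. We claim that, in any dimension and for all $T$ and $\mu$,

$$\Pi(L)\ \ge\ \hat\Pi^{(+,-)}(L;H_L)\ \ge\ \hat\Pi_b(H_L).\tag{6.2}$$

The middle term refers to a film in the uniform field $H_L$, between half-spaces frozen to $+1$ and $-1$.

To prove this, define for $1\le z\le L$

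$$e_1(z)=a_1(z)-a_1(L)-[\bar j(z)-\bar j(L)],\qquad e_2(z)=a_2(z)-a_2(L)+[\bar j(z)-\bar j(L)],$$

and set $e_i(z)=0$ for $z>L$. By Eq. (6.1), $e_1$ is nonnegative and nonincreasing, while $e_2$ is nonpositive and nondecreasing.

Let $\hat Z_M[e_1,e_2]$ be the partition function of the $(+,-)$ film of width $M$ with the truncated couplings and the field $H_L+e_1(z)+e_2(M-z)$. With these couplings a frozen half-space produces the field $\pm[\bar j(z)-\bar j(L)]$ at distances $z\le L$. Hence $\hat Z_M[e_1,e_2]=Z_M$ exactly for $M=L$ and $M=L+1$.

For $M\ge L$, moving the second wall inward by one layer gives $\hat Z_M/\hat Z_{M+1}=\langle Y\rangle_{M+1}$, where

$$Y=\text{const}\times\mathbf 1\{S=-1\text{ in layer }M\}\,\exp\sum_{\mathbf r:\,z<M}[e_2(M-z)-e_2(M+1-z)]S_{\mathbf r}.\tag{6.3}$$

Layer $M$ is out of range of the first wall. Seen from the second wall, $Y$ therefore depends on neither $M$ nor $e_1$. It is a decreasing function of the spins.

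The Fortuin–Kasteleyn–Ginibre (FKG) inequality [15] states that increasing functions are positively correlated in a ferromagnet with arbitrary fields. Removing $e_1$ thus raises $\langle Y\rangle$ and lowers $\hat Z_{L+1}/\hat Z_L$. After a reflection and a spin reversal, the same argument removes $e_2$. This proves the first inequality in Eq. (6.2).

For $e_1=e_2=0$, the film of width $M+1$ is the film of width $M+2$ conditioned on its first layer being $+1$. FKG gives $\langle Y\rangle_{M+1}\le\langle Y\rangle_{M+2}$. The increments of $\mathcal A^{-1}\ln\hat Z_M$ are therefore nonincreasing for $M\ge L$. Their running average tends to $\hat\Pi_b(H_L)$, which proves the second inequality.

The pressure is convex in the interaction, and translation-invariant Gibbs states are its tangents [16]. Equation (6.2) therefore implies

$$f_{\rm Cas}\ge\phi_b[a_1(L)+a_2(L)]-\beta\sum_{\mathbf r:\,z\ge L}J(\mathbf r)\langle S_{\mathbf 0}S_{\mathbf r}\rangle_{\rm bulk}.\tag{6.4}$$

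In either pure phase $\langle S_{\mathbf 0}S_{\mathbf r}\rangle\to\phi_b^2$ as $|\mathbf r|\to\infty$. The right-hand side is then $f_H+o(L^{-\sigma})$. For $d=\sigma=3$ and every $\lambda\ge0$ we conclude that, under Eq. (6.1),

$$\liminf_{L\to\infty}X_{\rm crit}\ge0\tag{6.5}$$

at every fixed $(T,\mu)$. This includes the critical point, where Eq. (2.3) predicts a limit of about $-0.82$ [7].

For $\lambda=0$ the truncation has no effect, and three finite-$L$ statements follow for every $L\ge2$.

*i)* At $\mu=\mu_c$ one has $f_{\rm Cas}\ge\Pi_b(H_L)-\Pi_b(0)\ge\ln\cosh H_L\ge0$. The second step integrates Griffiths' bound $\phi_b\ge\tanh H$ for $H>0$ [17].

*ii)* If $s_1=-s_2$, then $H_L=H$. The force is then at least as repulsive as that of the ideal $(+,-)$ film at the same $T$ and $\mu$.

*iii)* For $s_1=s_2=0$, the argument for the second inequality applies with two $+$ walls. Now $Y$ is increasing, so $f_{\rm Cas}\le0$. By *i)* and continuity in $s_2$, at $s_1=0$ and $\mu=\mu_c$ the force vanishes for some $s_2\in[-\frac{432}{19}\beta_cJ_{\rm sr},0]$. Bounded couplings thus place a zero of the force at any prescribed thickness.

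## VII. Experimental feasibility of the predicted effect

For $s_1=0$ and $\lambda>0$ the regular Hamaker term vanishes. Equations (5.4) and (5.6) then describe a stable mechanical equilibrium of the slabs, whose position can be adjusted through the temperature. For $s_1>0$ and $s_2\le s^*$, both terms of $f_{\rm tot}$ are repulsive at criticality for all large $L$.

The threshold is not universal. Reference [7] estimates $s\simeq-0.78$ for noble gases near a carbon aerogel. This has the order of magnitude of Eq. (5.8), but our model cannot decide whether a given material reaches the threshold.

In three dimensions, scaling suggests $L_\times\propto(s_2-s^*)^{-1/y_{h_1}}$, where $y_{h_1}=0.7249(6)$ is the ordinary surface-field exponent [11]. We have proved neither this law nor the uniqueness of the threshold beyond mean-field theory.

## VIII. Summary and concluding remarks

We have obtained the following results for the coated-slab model of Ref. [7].

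(1) In mean-field theory each wall has a unique neutral coupling $s^*<0$. The finite-size scaling limit is the boundary-value problem (4.5), whose boundary values are proportional to $(s_i-s^*)L$.

(2) For fixed couplings, the $(+,+)$ amplitude is recovered if and only if $s_1$ and $s_2$ lie on the same side of $s^*$. For $s_2\le s^*<s_1$ the force at criticality remains repulsive for all large $L$.

(3) The sign-change thickness is given by Eqs. (5.4)–(5.6). It diverges at a finite coupling, so no locally bounded expression such as Eq. (2.3) can give the onset of attraction.

(4) The failure of Eq. (2.3) persists when fluctuations are included. Equations (6.2) and (6.5) establish it for the three-dimensional lattice gas with van der Waals interactions.

## Appendix: Derivation of the neutral coupling and of the scaling limit

Throughout, $L$ is large, and $|s_i|$, $|t|L^2$ and $|h|L^3$ are bounded. Constants $C$ may depend on these bounds, but not on $L$ or $z$. The symbols $\nabla$ and $\nabla^2$ denote first and second differences.

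### 1. Bounds on the profile

Let $\Theta(z)=(1+|z|)^{-1}+(1+|z-L|)^{-1}$. Then $|(1-P)\Theta|\le C\Theta^3$. To see this for the first summand, split the jumps at $|n|=|z|/2$. By the symmetry of $p$, the short jumps contribute at most $C\sum_n n^2p(n)(1+|z|)^{-3}$. The long jumps have total weight $O((1+|z|)^{-4})$. The second summand is a translate of the first.

We first derive a bound of Keller–Osserman type [18]. Let $A=\max|\phi|/\Theta$, and suppose it is attained where $\phi>0$, the other sign being analogous. At that site

$$(1-P)\phi\ge A(1-P)\Theta\ge-CA\Theta^3 .$$

Within the film $|t|\le C\Theta^2$ and $|h|+|B|\le C\Theta^3$. Since $N(\phi)\ge\phi^3/3$, Eq. (3.6) gives $A^3\le CA+C$. Thus $|\phi|\le C\Theta$.

Equation (3.6) also shows that $\operatorname{artanh}\phi$ is uniformly bounded, so $|N(\phi)|\le C|\phi|^3$. Hence $|(1-P)\phi|\le C\Theta^3$ inside the film. The same holds outside it by Eq. (3.4).

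Let $Q$ be convolution with $q(n)=\sum_{k>|n|}(k-|n|)p(k)$. Direct calculation gives

$$1-P=-\nabla^2Q,\qquad \sum_nq(n)=D,\qquad q(n)=O(|n|^{-3}).$$

The Fourier transform $\hat q(k)=[1-\hat p(k)]/(2-2\cos k)$ is at least $p(1)$, so $Q$ is invertible on $\ell^2(\mathbb Z)$. Jaffard's theorem [19] states that if a matrix invertible on $\ell^2(\mathbb Z)$ has entries $O((1+|m-n|)^{-r})$ with $r>1$, then so does its inverse.

We apply this with $r=3$ to $\nabla^2\phi=-Q^{-1}(1-P)\phi$, which bounds $\nabla^2\phi$. Interpolation over intervals of length of order $1/\Theta$ then bounds $\nabla\phi$. The result is

$$|\phi|\le C\Theta,\qquad|\nabla\phi|\le C\Theta^2,\qquad|\nabla^2\phi|\le C\Theta^3.\tag{A1}$$

The smoothed profile $\Phi=Q\phi/D$ satisfies, within the film,

$$D\nabla^2\Phi=\mathcal U'(\phi)-B,\qquad|\Phi-\phi|\le C\Theta^2.\tag{A2}$$

The last bound follows by splitting the jumps as before, using $\sum_n|n|q(n)<\infty$ and $\sum_{|n|>R}q(n)=O(R^{-2})$.

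By Eq. (A1) and the Arzelà–Ascoli theorem, the rescaled profiles and their difference quotients converge locally uniformly along subsequences. By Eq. (A2), each limit solves $u''=U'(u)$ weakly, and hence classically.

### 2. Existence of the neutral profile

Take $t=h=0$, $L=2m$ and $s_1=s_2=s$. The functional (3.5) is strictly convex, so its minimizer is unique, symmetric about $m$, and continuous in $s$.

Comparison with $\pm|\phi|$ shows that $\phi\ge0$ for $s=0$, and that $\phi\le0$ for $s=s_0\equiv-\sup p/w$. We can therefore choose $s\in[s_0,0]$ with $\Phi(m)=0$. Summing Eq. (A2) from the midpoint gives, for $1\le z\le m$,

$$|\Phi(z)|\le C_1\sum_{z<z'\le m}(z'-z)\left[|\Phi(z')|^3+z'^{-4}\right].$$

Suppose that $z\ge C_1^{3/2}$ and that $|\Phi(z')|\le C_1z'^{-2}$ for $z<z'\le m$. The bracket is then at most $2z'^{-4}$, and so $|\Phi(z)|\le C_1z^{-2}$. Backward induction and Eq. (A2) yield $|\phi(z)|\le Cz^{-2}$ on $1\le z\le m$, uniformly in $m$.

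A subsequential limit $m\to\infty$ now gives a solution of Eq. (4.1) with $s^*\in[s_0,0]$.

### 3. The linearized problem

Consider the random walk with steps distributed according to $p$, killed on entering $z\le0$. It is symmetric, has variance $2D$, and is killed almost surely. Its Green function has the form [20]

$$G(z,z')=\sum_{n=1}^{\min(z,z')}v(z-n)v(z'-n),$$

where $v\ge0$, $v(0)>0$, and $v(n)$ has a positive finite limit. Consequently

$$G(z,z')\le C\min(z,z'),\qquad V(z)\equiv\lim_{z'\to\infty}G(z,z')\in[z/C,\,Cz].\tag{A3}$$

Dominated convergence gives $(1-P)V=0$ on $z\ge1$, with $V=0$ on $z\le0$.

Now consider $(1-P+a)\psi=g$ on $z\ge1$, with $\psi=0$ on $z\le0$ and $a\ge0$. Bounded solutions are unique. Indeed, a difference $e$ of two solutions obeys $|e|\le P|e|$, and the walk is killed almost surely. Taking for $a$ the difference quotient of $N$, this also shows that $\phi^*$ is unique for given $s^*$.

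Assume further that $a,g=O(z^{-4})$, $g\ge0$ and $g(1)>0$. Writing $z_k$ for the positions of the walk before it is killed, the bounded solution is

$$\psi(z)=\mathbb E_z\sum_kg(z_k)\prod_{i\le k}[1+a(z_i)]^{-1}\le(Gg)(z)\le C.$$

Since $\psi=G(g-a\psi)$, it has a limit at infinity by Eq. (A3).

This limit is positive. For large $z$ the walk visits site 1 with probability $G(z,1)/G(1,1)\ge\eta>0$. Also $\mathbb E_z\sum_ka(z_k)=(Ga)(z)\le C$. By Markov's inequality, with probability at least $\eta/2$ the walk visits site 1 and has $\sum_ka(z_k)\le2C/\eta$. Hence $\psi(z)\ge\frac12\eta\,g(1)e^{-2C/\eta}$.

The choice $a=N'(\phi^*)$, $g=w$ proves $c>0$. If $s^*$ were zero, the choice $a=N(\phi^*)/\phi^*$, $g=p$ would give $\phi^*$ a positive limit. Therefore $s^*<0$.

### 4. Boundary values of the limiting profile

Suppose first that $s_1-s^*=O(1/L)$. Let $\Lambda=\{1\le z\le L/2\}$ and $\delta=(\phi-\phi^*)\mathbf 1\{z\le3L/4\}$. Subtracting Eq. (4.1) from Eq. (3.6) gives, on $\Lambda$,

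$$(1-P)\delta+N(\phi)-N(\phi^*)=(s_1-s^*)w+O(L^{-2}z^{-1}).\tag{A4}$$

The error contains the terms in $t$ and $h$, together with $O(L^{-4})$ terms from the second wall and the cutoff.

We use the following comparison. Suppose $(1-P+a)e=g$ on $\Lambda$ with $a\ge0$. Suppose also that $e=0$ for $z\le0$ and $|e|\le C/L$ for $z>L/2$. The maximum principle then gives

$$|e|\le CL^{-2}V+G(|g|\mathbf 1_\Lambda)\qquad\text{on }\Lambda.\tag{A5}$$

By Eq. (A3), $Gw$ is bounded, and a source $O(L^{-2}z^{-1})$ contributes at most $CzL^{-2}\ln(L/z)$.

Apply Eq. (A5) to $\delta$, with $a$ the difference quotient of $N$. This gives $|\delta|\le C/L$, and therefore

$$N(\phi)-N(\phi^*)-N'(\phi^*)\delta=O(\delta^2/z)=O(L^{-2}z^{-1}).$$

Apply Eq. (A5) again, now to $e=\delta-(s_1-s^*)\psi$ with $a=N'(\phi^*)$. We obtain

$$|\phi(z)-\phi^*(z)-(s_1-s^*)\psi(z)|\le CzL^{-2}\ln(L/z)\qquad(z\in\Lambda).\tag{A6}$$

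In the scaling limit this becomes $|u(\zeta)-y_1|\le C\zeta\ln(1/\zeta)$. Thus $u(0^+)=y_1$.

For infinite $y_1$ we use monotonicity. Let $\phi$ and $\bar\phi$ minimize functionals $\mathcal F$ and $\bar{\mathcal F}$ whose fields obey $B>\bar B$ everywhere. Since $p\ge0$,

$$\mathcal F[\max(\phi,\bar\phi)]+\bar{\mathcal F}[\min(\phi,\bar\phi)]\le\mathcal F[\phi]+\bar{\mathcal F}[\bar\phi]-\sum_z(B-\bar B)(\bar\phi-\phi)_+ .$$

Minimality forces $\phi\ge\bar\phi$. If $y_1=+\infty$, comparison with films having arbitrarily large finite $y_1$ gives $u(0^+)=+\infty$. The case $y_1=-\infty$ and the second wall are treated in the same way.

These arguments apply to any pair $(s^*,\phi^*)$ solving Eq. (4.1) with $\phi^*=O(z^{-2})$. If there were two neutral couplings, setting $s_1$ equal to the larger would give both $u(0^+)=0$ and $u(0^+)=+\infty$. Hence $s^*$ is unique.

### 5. The force

Choose a smooth $\chi$ with $\chi(\zeta)=0$ for $\zeta\le2/5$ and $\chi(\zeta)=1$ for $\zeta\ge3/5$. For $\epsilon=\pm1$, a minimizer at width $L$ gives a trial profile at width $L+\epsilon$:

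$$\tilde\phi=\phi+\gamma,\qquad\gamma(z)=\chi(z/L)[\phi(z-\epsilon)-\phi(z)].$$

By Eq. (A1), both $\sum|\phi|$ and $\sum|\tilde\phi|$ are $O(\ln L)$. We evaluate $\mathcal F_{L+\epsilon}[\tilde\phi]-\mathcal F_L[\phi]$ in three parts.

*Wall fields.* Since $\nabla(\chi b_{s_1})=O(L^{-5})$, summation by parts gives $\sum b_{s_1}\gamma=O(L^{-5}\ln L)$. The same estimate holds for the second wall in its own frame.

*Jumps $n>L/20$.* Expand the squares in Eq. (3.5). The cross terms are $O(L^{-5}\ln^2L)$ for either profile. The diagonal terms have total weight $O(L^{-4})$ and multiply $\sum\tilde\phi^2-\sum\phi^2=O(L^{-2})$.

*Remaining terms.* These are the sum over $z\in\mathbb Z$ of

$$E_z[\phi]=\mathcal U(\phi(z))+\tfrac12\sum_{1\le n\le L/20}p(n)[\phi(z+n)-\phi(z)]^2 .$$

They are unchanged for $z\le L/4$. For $z>3L/4$ one has $E_z[\tilde\phi]=E_{z-\epsilon}[\phi]$, so the difference telescopes to

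$$\epsilon\,3D^2L^{-4}\left[\tfrac12u'^2+U(u)\right]_{\zeta=3/4}+o(L^{-4}).$$

In between, Eq. (A1) gives $\gamma=O(L^{-2})$ and $\nabla\gamma=O(L^{-3})$. The terms quadratic in $\gamma$ therefore total $O(L^{-5})$. Moreover $L^2\gamma\to-\epsilon\sqrt{3D}\,\chi u'$ uniformly, and its bounded difference quotients converge weakly. Since $\sum n^2p(n)<\infty$, the linear terms equal, up to $o(L^{-4})$,

$$-\epsilon\,3D^2L^{-4}\int_{1/4}^{3/4}\left[u'(\chi u')'+U'(u)\chi u'\right]d\zeta=-\epsilon\,3D^2L^{-4}\,u'(3/4)^2 .$$

Here we used $U'(u)=u''$.

Adding the contributions, we find

$$\omega(L+\epsilon)-\omega(L)\le-\epsilon\,3D^2L^{-4}\left[\tfrac12u'^2-U(u)\right]+o(L^{-4}).\tag{A7}$$

Use this with $\epsilon=1$ at width $L$, and with $\epsilon=-1$ at width $L+1$. Together with $L^4\min\mathcal U\to3D^2\min U$, this proves Eq. (4.7).

### 6. Uniqueness for $x_t>-\pi^2$

Near an infinite boundary value, the first integral gives $\zeta=\sqrt2/|u|+O(|u|^{-3})$. Thus $|u|=\sqrt2/\zeta+O(\zeta)$. The difference $e$ of two solutions of Eq. (4.5) therefore tends to zero at both ends, whether the $y_i$ are finite or not.

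Choose $k$ with $\max(0,-x_t)<k^2<\pi^2$. At a positive maximum of $e(\zeta)/\cos[k(\zeta-\frac12)]$ one would have $e''\le-k^2e$. But Eq. (4.5) gives $e''\ge x_te>-k^2e$ there. Hence $e\le0$, and exchanging the two solutions gives $e=0$.
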